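\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}

\title[The multiple cover formula in positive characteristic]{The multiple cover formula for point insertions in positive characteristic}
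\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiple cover formula writes the count of genus $g$ curves through $g$ points of a complex abelian surface as a sum over the divisors $k$ of the curve class. We prove that it holds on every ordinary abelian surface, in every characteristic $p>0$, and that it splits there into finer identities: the terms where $k$ has $p$-adic valuation $j$ count the solutions of inseparable degree $p^j$. The complex formula is a consequence. We also compute the contribution of each inseparable isogeny and, for $p>24g^2$, the multiplicity of each irreducible solution. Examples show that the surface has to be assumed ordinary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting and enumerative problem}

Let $\beta$ be an ample class on a complex abelian surface, with divisibility $d$ and self-intersection $2d^2n$, and let $g\geqslant 2$. The stable maps of genus $g$ and class $\beta$ through $g$ general points are counted by a reduced Gromov--Witten invariant $N_{g,d,n}$. J.~Bryan and N.~C.~Leung \cite{BL} computed it for $d=1$:
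$$\sum_{n}N_{g,1,n}x^n=g\Big(\sum_{m\geqslant 1}m\sigma_1(m)x^m\Big)^{g-1}.$$
The other values are given by the \textit{multiple cover formula}
\begin{equation}\label{eq-mcf}
N_{g,d,n}=\sum_{k|d}k^{4g-3}N_{g,1,\left(\frac dk\right)^2n}.
\end{equation}
This is a case of a conjecture of G.~Oberdieck \cite{Obe}, whose genus $2$ part goes back to \cite{BOPY}. T.~Blomme gave two tropical proofs of \eqref{eq-mcf} in \cite{Blo22,Blo25}. The formula for arbitrary insertions was then proved by T.~Blomme and F.~Carocci \cite{BC}. G.~Oberdieck and R.~Pandharipande \cite{OP} derived the descendent formula, for abelian and K3 surfaces, from a conjectural correspondence with stable pairs.

These works take place in characteristic zero, where \eqref{eq-mcf} compares counts on different surfaces. On a simple complex abelian surface none of the solutions is a multiple cover, despite the name of the formula. We show that multiple covers do appear in positive characteristic, and that they account exactly for some of the terms.

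\subsection{Positive characteristic and results}

Let $A$ be an abelian surface over an algebraically closed field $\kk$ of characteristic $p>0$, and let $\beta\in\NS(A)$ be ample, with divisibility $d$ and $\beta^2=2d^2n$. We denote by $Z(A,\beta)$ the fiber of
$$\ev:\M_{g,g}(A,\beta)\longrightarrow A^g$$
over a general point $P=(P_1,\dots,P_g)$. Its points $f:C\to A$ are called \textit{solutions}. The \textit{multiplicity} $m(f)$ is the length of $Z(A,\beta)$ at $f$. The \textit{inseparable degree} $\delta(f)$ is the smallest inseparable degree of a component of $C$ over its image.

\begin{theom}[\ref{theo-mcf}]
If $A$ is ordinary, then $Z(A,\beta)$ is a finite scheme of length $N_{g,d,n}$, and for every $j\geqslant 0$ we have
$$\sum_{\delta(f)=p^j}m(f)=\sum_{\substack{k|d\\ v_p(k)=j}}k^{4g-3}N_{g,1,\left(\frac dk\right)^2n}.$$
\end{theom}

There is no condition on $p$, on the genus, on the divisibility or on the Picard number. The proof does not use \eqref{eq-mcf}, which is recovered by summing over $j$. For $j=0$ we get a shorter multiple cover formula, where only the $k$ prime to $p$ appear. The statement is false for surfaces of $p$-rank $1$ or $0$ (Examples \ref{expl-rank1} and \ref{expl-rank0}).

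The inseparable degree is part of a finer invariant: the group $G(f)$ of line bundles of $p$-power order on $A$ which become trivial on $C$. Theorem \ref{theo-isogeny} gives the contribution of the solutions with any prescribed group. When $p$ is large compared to the genus, this group determines the multiplicity.

\begin{theom}[\ref{theo-reduced}]
If $A$ is ordinary and $p>24g^2$, every solution with smooth source has multiplicity
$$m(f)=\delta(f)\,|G(f)|^{2g-2}.$$
\end{theom}

The bound does not depend on $\beta$, so that the theorem applies to classes divisible by any power of $p$. It leads to counts without multiplicities in Corollary \ref{coro-exact}. We do not know whether the bound on $p$ can be removed, and we do not determine the multiplicity of every reducible solution.

\subsection{Idea of proof}

The strategy is borrowed from \cite{Blo25}. There, two Mumford families share the same tropicalization and differ by a twist which changes the divisibility of the class. Nishinou's correspondence theorem \cite{Nis} tells which tropical curves deform in each family.

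We replace the tropical torus by the surface $A$, and Mumford families by lifts of $A$ to characteristic zero, described by Serre--Tate coordinates \cite{Katz}. The twist is a root of unity of $p$-power order. That a polarization has lifts of different types is classical, see \cite{NO}. We prove a correspondence theorem: a solution $f$ deforms to a given lift if and only if the class $\beta/\delta(f)$ does, and it then has $m(f)$ deformations. Thus $\delta(f)$ plays the role of the gcd of a tropical curve. The factor $p^{4g-3}$ is the degree of the Frobenius morphism of $\M_{g,g}$.

Two points need care, because dimension counts based on generic smoothness are not available; see \cite{Tyo} for the effect of inseparable isogenies on curves in toric surfaces. First, the solutions have to be finite in number and ordinary. We get both facts from a version in $p$-adic \'etale cohomology of Mumford's argument on $0$-cycles \cite{Mum68}. Second, to compute multiplicities we must exclude moving cusps. This relies on Tate's theorem on genus change \cite{Tate}, and is the only place where $p$ is assumed large.

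\subsection{Plan of the paper}

Section 2 describes the curves through general points of an ordinary abelian surface. Section 3 constructs the lifts, and Section 4 contains the correspondence theorem. The multiple cover formula and its refinement are proved in Section 5. Multiplicities are computed in Section 6.

\section{Ordinary abelian surfaces and curves}

\subsection{Curve classes and polarizations}

For an abelian variety $X$ over $\kk$, let $X^t$ be its dual and $TX=\varprojlim X(\kk)[p^m]$. The variety is \textit{ordinary} if $TX$ has rank $\dim X$. In that case $X[p^\infty]$ is the product of a constant group and of $\Hom(TX^t,\mu_{p^\infty})$. The formal group of $X$ is $\Hom(TX^t,\Gm)$, and $H^0(\Omega^1_X)=TX^t\otimes\kk$, functorially in $X$. Finite subgroup schemes of $X$ are products of an \'etale and a multiplicative group. Hence they are defined over any algebraically closed field of definition of $X$.

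Except in Section \ref{sec-nonordinary}, the surface $A$ is ordinary. We write $d=p^\alpha d'$ with $d'$ prime to $p$.

A class $\beta$ defines a homomorphism $B:A^t\to A$, which sends a line bundle to the sum of the $0$-cycle that it cuts on $\beta$. We fix the sign so that $B$ is a polarization of $A^t$ when $\beta$ is ample. The map $\beta\mapsto B$ is, up to sign, the Fourier transform \cite{Muk}. It identifies $\NS(A)$ with the group of symmetric homomorphisms and commutes with specialization. We have $\deg B=(\beta^2/2)^2$, and push-forward by an isogeny $\psi$ replaces $B$ by $\psi B\psi^t$.

Let $K(\beta)$ be the $p$-primary part of the group of $\kk$-points of $\ker B$. As $B$ is symmetric, its \'etale and multiplicative parts are Cartier dual. So $B$ is divisible by $p^j$ if and only if it kills $A^t(\kk)[p^j]$, and
$$K(\beta)\simeq\ZZ/p^\alpha\times\ZZ/p^\gamma,\qquad \gamma=\alpha+v_p(n).$$

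Let $G\subset K(\beta)$ be a subgroup. We set $A_G=(A^t/G)^t$. The isogeny $\psi_G:A_G\to A$ is purely inseparable of degree $|G|$. Since $\kk^*$ has no $p$-torsion, $G$ is isotropic and $B$ descends to $A^t/G$ \cite[\S 23]{Mum70}. In other words $\beta=\psi_{G*}\beta_G$ for a unique class $\beta_G$. It satisfies
\begin{equation}\label{eq-betaG}
\beta_G^2=\beta^2/|G|,\qquad K(\beta_G)=K(\beta)/G,
\end{equation}
and the prime-to-$p$ part of its divisibility is $d'$. For $G=A^t(\kk)[p^j]$, the map $\psi_G$ is the $j$-th Frobenius isogeny with target $A$.

\subsection{Curves and inseparable isogenies}

Let $C$ be a curve of compact type with a smooth marked point $x_1$, and let $J$ be its Jacobian, identified with $J^t$. A map $C\to A$ sending $x_1$ to $0$ is a line bundle on $C\times A^t$, trivialized along $x_1\times A^t$ and $C\times 0$. The same datum is a homomorphism $A^t\to\Pic^0(C)$. Therefore, a map $f:C\to A$ amounts to the point $f(x_1)$ and a homomorphism
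$$\varphi:J\longrightarrow A.$$
This holds over any base. If $f$ has class $\beta$, then $B=\varphi\varphi^t$.

\begin{defi}
The group $G(f)\subset K(\beta)$ is the $p$-primary part of the group of $\kk$-points of $\ker\varphi^t$.
\end{defi}

\begin{lem}\label{lem-factor}
Assume that $J$ is ordinary and that $f$ contracts no component.
\begin{enumerate}
\item For $H\subset K(\beta)$, we can write $f=\psi_H\circ f_H$ if and only if $H\subset G(f)$. The map $f_H$ is then unique, has class $\beta_H$, and $G(f_H)=G(f)/H$.
\item If $G(f)\simeq\ZZ/p^a\times\ZZ/p^b$ with $a\leqslant b$, then $\delta(f)=p^a$.
\item We have $G(f)=0$ if and only if $f^*$ is injective on $H^0(\Omega^1_A)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f$ factors through $\psi_H$ if and only if $\varphi$ does, that is, if and only if $\varphi^t$ kills $H$. Uniqueness holds because $C$ is reduced and $\psi_H$ is bijective. This gives (1). Next, $p^j$ divides $\delta(f)$ exactly when $f$ factors through the $j$-th Frobenius isogeny, which means that $\varphi^t$ kills $A^t(\kk)[p^j]$. Finally, both conditions in (3) say that $\varphi^t:TA^t\to TJ$ is injective modulo $p$.
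\end{proof}

\subsection{Curves through general points}

We fix an algebraically closed field of definition $\kk_0$ of $A$, and enlarge $\kk$ so that it has infinite transcendence degree over $\kk_0$. Points $P_1,\dots,P_s$ are \textit{general} if they form a generic point of $A^s$ over $\kk_0$. By spreading out, our counts are also valid on a dense open subset of $A^g$.

\begin{lem}\label{lem-prank}
If an integral curve in $A$ passes through $s$ general points, its normalization has $p$-rank at least $s$. In particular, a family of integral curves of geometric genus $h$ in $A$ has dimension at most $h$.
\end{lem}

\begin{proof}
Let $r$ be the $p$-rank. We spread out the normalization and use the properness of the space of stable maps \cite{AO}. This gives a projective variety $S$ over $\kk_0$, a family of nodal curves $\pi:\mathcal C\to S$ and a map $\mathcal C\to A$, such that the map
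$$F:\mathcal X=\mathcal C\times_S\cdots\times_S\mathcal C\longrightarrow A^s$$
from the $s$-fold fiber product is surjective. Cutting $S$ by general hyperplanes, we may assume that $\dim S=s$.

As $A$ is ordinary, there is a non-torsion class $\tau\in H^2_{\textrm{\'et}}(A,\ZZ_p)$. The class $c=F^*(\tau^{\boxtimes s})$ is not torsion either. Indeed, take a smooth projective alteration of $\mathcal X$ \cite{dJ}. A surjective map between smooth projective varieties is injective on rational crystalline cohomology, and $H^*_{\textrm{\'et}}(-,\QQ_p)$ is the part of the latter fixed by Frobenius \cite[II.5]{Ill}.

On a proper variety over $\kk_0$, a $p$-torsion \'etale sheaf has no cohomology above the dimension \cite[X.5.2]{SGA4}. We apply this to $S$ and to the fibers of $\mathcal X\to S$. The Leray spectral sequence and the K\"unneth formula give
$$H^{2s}(\mathcal X,\ZZ/p^m)=H^s(S,\mathcal R^{\otimes s}),\qquad \mathcal R=R^1\pi_*(\ZZ/p^m).$$
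The stalks of $\mathcal R$ are free of rank at most $r$, by semicontinuity of the $p$-rank. The symmetric group acts on $\mathcal X$ over $S$, and on $\mathcal R^{\otimes s}$ by permutations multiplied by their sign. The sum of its elements is thus the antisymmetrization, which is zero if $s>r$. But $c$ is invariant, because $\tau$ has even degree. So $s>r$ would give $s!\,c=0$ with coefficients in every $\ZZ/p^m$, a contradiction.

For the last assertion, a family of dimension $s$ has a member through $s$ general points.
\end{proof}

\begin{prop}\label{prop-finite}
The fiber $Z(A,\beta)$ is a finite scheme. The source of a solution is of compact type, has ordinary Jacobian, and has no contracted component. A component of genus $h$ carries $h$ marked points, and its image has geometric genus $h$.
\end{prop}

\begin{proof}
Let $f:C\to A$ be a solution. Let $D_l$ be the components of its image, $g_l$ and $r_l$ the genus and $p$-rank of their normalizations, and $s_l$ the number of points $P_i$ on $D_l$. Let $C_v$ be the normalizations of the components of $C$. By Lemma \ref{lem-prank},
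$$g\leqslant\sum s_l\leqslant\sum r_l\leqslant\sum g_l\leqslant\sum g(C_v)\leqslant g.$$
All these are equalities. Hence the dual graph of $C$ is a tree, the contracted components are rational, and each $P_i$ lies on a single $D_l$. Moreover each $D_l$ is dominated by a single $C_v$, which is ordinary of genus $g_l$. The map from $C_v$ to the normalization of $D_l$ is purely inseparable if $g_l\geqslant 2$, and is an isogeny if $g_l=1$. There are finitely many possible $D_l$, since otherwise one of them would pass through one more general point.

No three of the $D_l$ have a common point. Indeed, let $\kk_1$ be the algebraic closure of the field generated by the $P_i\notin D_1$. The points of $D_2\cap D_3$ are defined over $\kk_1$. Over this field, $D_1$ is the generic member of a family of dimension $g_1$. This family is maximal by Lemma \ref{lem-prank}, so it is stable under translations and has no base point.

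A maximal connected contracted subcurve would thus have either one marked point and one node, or no marked point and at most two nodes. This is excluded by stability. It follows that there are finitely many solutions. They have no automorphisms, because each component carries a marked point.
\end{proof}

\section{Deformations and Serre--Tate families}

\subsection{Serre--Tate families}

Let $R$ be a complete noetherian local ring with residue field $\kk$, so that $\Gm(R)=1+\mathfrak m_R$. We use the following form of the Serre--Tate theorem.

\begin{theo}[{\cite[Theorem 2.1]{Katz}}]\label{theo-ST}
Let $X$ and $Y$ be ordinary abelian varieties over $\kk$.
\begin{enumerate}
\item Formal lifts of $X$ to $R$ correspond to bilinear forms $q_X:TX\times TX^t\to\Gm(R)$. The dual lift corresponds to the transposed form.
\item A homomorphism $\varphi:X\to Y$ extends to given lifts if and only if
$$q_X(x,\varphi^ty)=q_Y(\varphi x,y)\quad\text{for all }x\in TX,\ y\in TY^t.$$
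The extension is then unique.
\end{enumerate}
\end{theo}

In particular, the form of a principally polarized lift is symmetric. If $R$ is a $\kk$-algebra, the constant deformation has trivial form. We denote by $A(q)$ the lift of $A$ with form $q$.

\subsection{Polarizations on a Serre--Tate family}

Choose a basis $y_1,y_2$ of $TA^t$ and set
$$\sigma(q,\beta)=\frac{q(By_1,y_2)}{q(By_2,y_1)}\in\Gm(R).$$
By Theorem \ref{theo-ST}, the homomorphism $B$ extends to $A(q)$ if and only if $\sigma(q,\beta)=1$. We then say that $\beta$ lifts. As $\beta$ is ample, $A(q)$ is in that case a projective abelian scheme over $R$.

\begin{prop}\label{prop-lifts}
For $0\leqslant e\leqslant\alpha$, there is a lift $A(q_e)$ over a complete discrete valuation ring of characteristic zero such that $\beta/p^j$ lifts if and only if $j\leqslant e$. On its geometric generic fiber, $\beta$ has divisibility $p^ed'$.
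\end{prop}

\begin{proof}
Let $\zeta$ be a root of unity of order $p^{\alpha-e}$ and $R=W(\kk)[\zeta]$. Write $B=p^\alpha B_0$. The tensor $B_0y_1\otimes y_2-B_0y_2\otimes y_1$ is not divisible by $p$ in $TA\otimes TA^t$. We can thus choose $q_e$ taking the value $\zeta$ on it. Then $\sigma(q_e,\beta/p^j)=\zeta^{p^{\alpha-j}}$, which proves the first assertion.

The class $\beta/p^ed'$ also lifts, because $\Gm(R)$ has no torsion prime to $p$. Conversely, homomorphisms of geometric generic fibers extend over a finite extension of $R$. So if $\beta$ is divisible by $k$ on the geometric generic fiber, then $k|d$ and $\sigma(q_e,\beta/k)=1$.
\end{proof}

\section{Correspondence theorem}

Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $\kk$, and let $A(q)$ be a lift with $\sigma(q,\beta)=1$. Choose sections lifting the $P_i$, and let $Z_R$ be the space of stable maps of genus $g$ and class $\beta$ through them. It is proper over $R$ \cite{AO}. By Proposition \ref{prop-finite} it is a finite $R$-scheme:
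$$Z_R=\coprod_{f\in Z(A,\beta)}\operatorname{Spec}\OO_f.$$
Its generic fiber has the expected dimension for the reduced obstruction theory \cite{BOPY}. Its length is therefore the reduced Gromov--Witten invariant of the generic fiber of $A(q)$.

\begin{theo}\label{theo-corresp}
Let $f$ be a solution.
\begin{enumerate}
\item If $\sigma(q,\beta/\delta(f))\neq 1$, no point of the generic fiber of $Z_R$ specializes to $f$.
\item If $\sigma(q,\beta/\delta(f))=1$, then $\O{}_f=\OO_f$ is a free $R$-module of rank $m(f)$.
\item Let $G=G(f)$, and let $f_G\in Z(A_G,\beta_G)$ be the map of Lemma \ref{lem-factor}, which passes through the points $\psi_G^{-1}(P_i)$. Then
$$m(f)=\delta(f)\,|G|^{2g-2}\,m(f_G).$$
\end{enumerate}
\end{theo}

\begin{proof}
The source $(C,x_1,\dots,x_g)$ is a stable pointed curve of compact type. The base of its universal deformation is a power series ring $S$ in $4g-3$ variables over $R$. Since $J$ is ordinary, the Jacobian of this deformation is described by a symmetric form $q_J$ on $TJ$ with values in $\Gm(S)$.

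Choose bases $y_1,y_2$ of $TA^t$ and $t_1,\dots,t_g$ of $TJ$ such that
$$\varphi^ty_1=p^at_1,\qquad\varphi^ty_2=p^bt_2,\qquad a\leqslant b.$$
Then $|G|=p^{a+b}$ and $\delta(f)=p^a$. A deformation of $f$ sending $x_1$ to $P_1$ is a deformation of the pointed curve to which $\varphi$ extends. So $\OO_f$ is obtained from $S$ in two steps. First we impose the $2g$ equations of Theorem \ref{theo-ST}:
\begin{equation}\label{eq-hom}
q_J(t_i,t_1)^{p^a}=q(\varphi t_i,y_1),\qquad q_J(t_i,t_2)^{p^b}=q(\varphi t_i,y_2)\qquad(1\leqslant i\leqslant g).
\end{equation}
Over this quotient $f$ has an extension, and we impose the $2g-2$ equations
\begin{equation}\label{eq-points}
f(x_i)=P_i\qquad(2\leqslant i\leqslant g).
\end{equation}

The element $q_J(t_1,t_2)=q_J(t_2,t_1)$ occurs twice in \eqref{eq-hom}. Given the equation for its $p^a$-th power, the equation for its $p^b$-th power becomes
$$q(\varphi t_1,y_2)=q(\varphi t_2,y_1)^{p^{b-a}}.$$
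As $By_1=p^a\varphi t_1$ and $By_2=p^b\varphi t_2$, this is the equation $\sigma(q,\beta/p^a)=1$. If it fails in $R$, a nonzero element of $R$ vanishes in $\OO_f$, which proves (1).

If it holds, $\OO_f$ is the quotient of $S$ by $(2g-1)+(2g-2)=4g-3$ elements. They form a regular sequence in $S\otimes_R\kk$, since $\OO_f\otimes_R\kk$ has finite length. Hence $\OO_f$ is flat over $R$, which proves (2).

For (3) we work in $S\otimes_R\kk$, where $q$ is trivial. Set $\xi_{il}=q_J(t_i,t_l)-1$. The equations \eqref{eq-hom} reduce to
$$\xi_{i1}^{p^a}=0\quad(1\leqslant i\leqslant g),\qquad \xi_{i2}^{p^b}=0\quad(2\leqslant i\leqslant g).$$
The corresponding equations for $f_G$ are the same without the exponents. In a regular local ring, raising one element of a system of parameters to the power $N$ multiplies the colength by $N$. Removing the exponents thus divides the length by $p^{ag+b(g-1)}$.

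On the locus where these $\xi_{il}$ vanish, $f_G$ extends too, and the extension of $f$ is $\psi_G\circ f_G$. On formal groups, $\psi_G$ is the map $(z_1,z_2)\mapsto(z_1^{p^a},z_2^{p^b})$ of $\Gm^2$. For each $i$, the two equations \eqref{eq-points} for $f$ are therefore the $p^a$-th and $p^b$-th powers of those for $f_G$. We get
$$m(f)=p^{ag+b(g-1)}\,p^{(a+b)(g-1)}\,m(f_G)=p^a\,p^{(a+b)(2g-2)}\,m(f_G).\qedhere$$
\end{proof}

\section{Multiple cover formula}

\subsection{Proof of the formula}

Let $N^{(j)}(A,\beta)$ be the sum of the multiplicities of the solutions with $\delta(f)=p^j$.

\begin{theo}\label{theo-mcf}
If $A$ is ordinary, then $Z(A,\beta)$ is a finite scheme of length $N_{g,d,n}$, and for every $j\geqslant 0$ we have
$$N^{(j)}(A,\beta)=\sum_{\substack{k|d\\ v_p(k)=j}}k^{4g-3}N_{g,1,\left(\frac dk\right)^2n}.$$
\end{theo}

\begin{proof}
Both sides vanish for $j>\alpha$. We apply Theorem \ref{theo-corresp} to two of the lifts of Proposition \ref{prop-lifts}.
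\begin{itemize}
\item All the solutions deform to $A(q_\alpha)$, where the divisibility is $d$. Hence
$$N_{g,d,n}=\sum_jN^{(j)}(A,\beta).$$
\item Exactly the solutions with $\delta(f)=1$ deform to $A(q_0)$, where the divisibility is $d'$. Hence
$$N_{g,d',p^{2\alpha}n}=N^{(0)}(A,\beta).$$
\end{itemize}

Let $j\leqslant\alpha$ and $H=A^t(\kk)[p^j]$. By Lemma \ref{lem-factor}, $f\mapsto f_H$ is a bijection from the solutions with $\delta=p^j$ onto the solutions for $(A_H,\beta_H)$ with $\delta=1$. Theorem \ref{theo-corresp}(3), applied to $f$ and to $f_H$, gives
$$m(f)=p^j|H|^{2g-2}m(f_H)=p^{(4g-3)j}m(f_H).$$
Using the second point for $(A_H,\beta_H)$, we find
\begin{equation}\label{eq-Nj}
N^{(j)}(A,\beta)=p^{(4g-3)j}N_{g,d',p^{2(\alpha-j)}n}.
\end{equation}
The first point now reads
$$N_{g,d,n}=\sum_{j=0}^\alpha p^{(4g-3)j}N_{g,d',p^{2(\alpha-j)}n}.$$
This identity between complex invariants holds for all $p$, $d$ and $n$: take for $A$ a product $E\times E'$ of ordinary elliptic curves and $\beta=d([E]+n[E'])$. Induction on the number of prime factors of $d$ gives \eqref{eq-mcf}. We conclude by inserting \eqref{eq-mcf} in the right-hand side of \eqref{eq-Nj}.
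\end{proof}

\subsection{Refinement by isogenies}

Let $N^\circ(A,\beta)$ be the sum of the multiplicities of the solutions with $G(f)=0$.

\begin{theo}\label{theo-isogeny}
Let $G\subset K(\beta)$ be isomorphic to $\ZZ/p^a\times\ZZ/p^b$, with $a\leqslant b$. The solutions with $G(f)=G$ have total multiplicity $p^a|G|^{2g-2}N^\circ(A_G,\beta_G)$. Furthermore,
$$N^\circ(A,\beta)=u_0+(p+1)\sum_{i=1}^{2\alpha}(-1)^iu_i-u_{2\alpha+1},\qquad u_i=p^{(2g-2)i}N_{g,d',p^{2\alpha-i}n},$$
where $u_{2\alpha+1}=0$ if $p\nmid n$.
\end{theo}

\begin{proof}
The first assertion follows from Lemma \ref{lem-factor} and Theorem \ref{theo-corresp}(3). It gives
$$M(A,\beta):=\sum_f\frac{m(f)}{\delta(f)}=\sum_{G\subset K(\beta)}|G|^{2g-2}N^\circ(A_G,\beta_G).$$
The same holds for each $(A_G,\beta_G)$. M\"obius inversion in the lattice of subgroups yields
$$N^\circ(A,\beta)=\sum_G\mu(G)|G|^{2g-2}M(A_G,\beta_G).$$
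Here $\mu$ takes the values $1,-1,p$ on the groups $0$, $\ZZ/p$, $(\ZZ/p)^2$, and vanishes on the others. By \eqref{eq-betaG} and \eqref{eq-Nj}, if $|G|=p^i$ and $\beta_G$ has divisibility $p^{\alpha'}d'$, then
$$|G|^{2g-2}M(A_G,\beta_G)=u_i+u_{i+2}+\dots+u_{i+2\alpha'}.$$

If $\alpha=0$, the group $K(\beta)$ is cyclic, and is nonzero exactly when $p|n$. We get $u_0-u_1$. Assume $\alpha\geqslant 1$. The trivial subgroup contributes $u_0+u_2+\dots+u_{2\alpha}$, and the $p$-torsion subgroup contributes $p(u_2+\dots+u_{2\alpha})$. There are $p+1$ subgroups of order $p$. They have $\alpha'=\alpha-1$, except for one with $\alpha'=\alpha$ when $p|n$. They contribute $-(p+1)(u_1+\dots+u_{2\alpha-1})-u_{2\alpha+1}$.
\end{proof}

\begin{expl}
Let $\theta$ be a principal polarization on a simple ordinary surface, $\beta=p\theta$ and $g=2$. Then $\varphi$ is an isogeny of degree $p^2$, and $N_{2,p,1}$ splits as
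$$2p^2+(p+1)\cdot 2p\cdot p^2+2\cdot p^5.$$
There are $2p^2$ reduced solutions with $\varphi$ \'etale. Each of the $p+1$ subgroups of order $p$ gives $2p$ solutions of multiplicity $p^2$. The last term comes from the Frobenius covers of the two translates of the theta divisor through $P_1$ and $P_2$.
\end{expl}

\subsection{Surfaces which are not ordinary}\label{sec-nonordinary}

In the next two examples $p$ is odd and $g=2$.

\begin{expl}\label{expl-rank1}
Let $(A,\theta)$ be a simple principally polarized surface of $p$-rank $1$, and $\beta=p\theta$. We have $A[p]=\mu_p\times I\times\ZZ/p$, where $I$ is the $p$-torsion of a supersingular elliptic curve. A solution has smooth source. By the Torelli theorem, the pairs $(C,\varphi)$ correspond, also in families, to the maximal isotropic subgroups $\ker\varphi^t\subset A[p]$. Over $\kk$ there are two of them.

For $\alpha_p\times\ZZ/p$, the map $\varphi$ is the Frobenius isogeny. For $\mu_p\times\alpha_p$, it is the Verschiebung, whose differential is not zero, so that $\delta(f)=1$. The deformations of the latter subgroup are the products of $\mu_p$ with a subgroup of order $p$ of $I$. They form a scheme of length $p+1$, a supersingular fiber of the modular curve of level $\Gamma_0(p)$ \cite{KM}. The point conditions then cut out a fiber of the difference map $C\times C\to A$, which has degree $2p^2$. Hence
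$$N^{(0)}(A,\beta)=2p^2(p+1),\qquad\text{whereas}\qquad N_{2,1,p^2}=2p^2(p^2+p+1).$$
\end{expl}

\begin{expl}\label{expl-rank0}
Let $A$ be the square of a supersingular elliptic curve. L.~Moret-Bailly \cite{MB} constructed a non-isotrivial pencil of genus $2$ curves whose Jacobians are all isogenous to $A$. With their translates, they give a family of dimension $3$ of curves in $A$. For the class of these curves, $Z(A,\beta)$ is infinite.
\end{expl}

\section{Multiplicities of the solutions}

\subsection{Irreducible solutions}

In characteristic zero, the tangent space to a family of curves of fixed geometric genus injects, at a general point, into the sections of the normal sheaf modulo torsion. The proof below recovers this property for large $p$, after replacing $A$ by a possibly larger abelian variety.

\begin{theo}\label{theo-reduced}
If $A$ is ordinary and $p>24g^2$, every solution with smooth source has multiplicity
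$$m(f)=\delta(f)\,|G(f)|^{2g-2}.$$
If moreover $G(f)=0$, then $f$ is an immersion.
\end{theo}

\begin{proof}
By Theorem \ref{theo-corresp}(3) we may assume $G(f)=0$. Then $\varphi$ is smooth, and $f$ is birational onto its image by Proposition \ref{prop-finite}. The field of definition of $f(C)$ has transcendence degree at most $g$ over $\kk_0$, by Lemma \ref{lem-prank}. As $P$ has transcendence degree $2g$, equality holds, and $(x_1,\dots,x_g)$ is a generic point of $C^g$ over the algebraic closure of this field.

It is enough to show that $f$ is an immersion. Indeed, its normal bundle is then $\omega_C$, and the tangent space to $Z(A,\beta)$ is $H^0(\omega_C(-x_1-\dots-x_g))=0$.

\smallskip
\textit{Step 1: the constant part of the Jacobian.} Let $J_1\subset J$ be the sum of the simple abelian subvarieties which are not isogenous to a variety defined over $\kk_0$. Let $\Phi:J\to X=J/J_1$ be the quotient, and $r=\dim X$. Every endomorphism of $J$ descends to $X$. The variety $X$ is ordinary and isogenous to a variety defined over $\kk_0$, so it is itself defined over $\kk_0$. The map $\varphi$ factors through a smooth homomorphism $X\to A$, also defined over $\kk_0$.

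Let $F:C\to X$ be the map given by $\Phi$, composed with a generic translation. It is birational onto its image $D$. Let $\kk_1$ be the residue field of $D$ in the Hilbert scheme of $X$ over $\kk_0$. Modulo translations, $f(C)$ depends on $g-2$ parameters and is determined by $D$. Hence
\begin{equation}\label{eq-trdeg}
\operatorname{trdeg}(\kk_1/\kk_0)\geqslant g-2+r.
\end{equation}

\smallskip
\textit{Step 2: generators of the function field.} Let $V$ be the $\kk_0$-space of regular $1$-forms on $X$. Since $\Phi$ is smooth, $V\otimes\kk$ injects into $H^0(\omega_C)$. Choose independent forms $\omega_1,\omega_2\in V$, and consider on $C$ the rational functions
$$h=\omega_2/\omega_1,\qquad h'=dh/\omega_1.$$
The function $h$ is not constant and has degree at most $2g-2<p$, so it is separable. We claim that $h'$ and the ratios $\omega/\omega_1$, for $\omega\in V$, generate $\kk(C)$.

Let $\rho:C\to C'$ be the cover defined by the subfield that they generate. Its degree $N$ is less than $p$. Every $\omega\in V$ is the pull-back of a rational form on $C'$, because $\omega_1=dh/h'$. This form is $N^{-1}\rho_*\omega$, so it is regular. The endomorphism $e=N-\rho^*\rho_*$ of $J$ therefore kills $V$, and it satisfies $e^2=Ne$. On $X$, it has zero differential and acts on its own image as the \'etale map $N$. So it vanishes on $X$. This means that the composition of $f$ with the multiplication by $N$ factors through $C'$. Its image passes through the $g$ general points $NP_i$. Lemma \ref{lem-prank} gives $g(C')\geqslant g$, hence $N=1$ and the claim.

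By the primitive element theorem, $\kk(C)=\kk(h,h'')$ with $h''=h'+\omega/\omega_1$ for some $\omega\in V$. The Wronskian $\omega_1^2\,dh$ is a regular section of $\omega_C^{\otimes 3}$. Thus $h''=(\omega_1^2\,dh+\omega_1^2\omega)/\omega_1^3$ has degree at most $6g-6$.

\smallskip
\textit{Step 3: there is no genus change.} The functions $h,h''$ belong to $\kk_1(D)$. They generate it, as this can be checked after extending scalars. The normalization $\widetilde D$ of $D$ over $\kk_1$ is thus birational to a curve of bidegree at most $(2g-2,6g-6)$ in $\PP^1\times\PP^1$. It follows that
$$p_a(\widetilde D)\leqslant(2g-3)(6g-7)<\frac{p-1}{2}.$$
Tate's theorem \cite{Tate} states that the genus of a function field can only drop by a multiple of $(p-1)/2$ under an extension of the constants. So $p_a(\widetilde D)=g$, and $\widetilde D$ is smooth over $\kk_1$. In other words, $F$ is defined over $\kk_1$.

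Let $\mathcal N$ be the quotient of $F^*T_X$ by the saturation of $T_C$. Each derivation of $\kk_1/\kk_0$ now gives a first-order deformation of $F$, hence a section of $\mathcal N$. If this section is zero, the induced deformation of $D$ vanishes at the generic point. It is then zero, because the normal sheaf of $D$ is torsion-free. The derivation is zero as well, by definition of $\kk_1$. From \eqref{eq-trdeg} we deduce
$$h^0(\mathcal N)\geqslant g-2+r.$$

\smallskip
\textit{Step 4: conclusion.} The bundle $\mathcal N$ is globally generated of rank $r-1$. Its determinant is $\omega_C(-\Delta)$, where $\Delta$ is the divisor of zeros of $dF$. Taking $r-2$ general sections, we get an exact sequence
$$0\longrightarrow\OO_C^{r-2}\longrightarrow\mathcal N\longrightarrow\omega_C(-\Delta)\longrightarrow 0.$$
The bound on $h^0(\mathcal N)$ forces $\Delta=0$, and the connecting map $H^0(\omega_C)\to H^1(\OO_C)^{r-2}$ is zero.

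Assume that $r\geqslant 3$, so that $g\geqslant 3$. If $C$ were hyperelliptic, suitable translates of the curves $f(C)$ would give a family of rational curves of dimension $g-2>0$ in $A/\pm1$. The Kummer surface would be uniruled, so its second cohomology group would be spanned by divisors \cite{Shi}. This is impossible for $A$ ordinary. Hence $C$ is not hyperelliptic, and products of $1$-forms span $H^0(\omega_C^{\otimes2})$ by Noether's theorem. The class of the extension lies in $H^1(T_C)^{r-2}$ and annihilates these products, so the sequence splits. But a section of $\mathcal N^\vee$ is a $1$-form on $X$ whose pull-back to $C$ vanishes, and therefore is zero. This is a contradiction.

So $r=2$, and $X\to A$ is \'etale. Since $\Delta=0$, the map $f$ is an immersion.
\end{proof}

\subsection{Counts without multiplicities}

\begin{coro}\label{coro-exact}
Assume that $A$ is ordinary and $p>24g^2$.
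\begin{enumerate}
\item If $A$ is simple and $g\leqslant 3$, then for any ample class $\beta$, the number of integral curves of geometric genus $g$ and class $\beta$ through $g$ general points is
$$\sum_{\substack{G\subset K(\beta)\\ G\text{ cyclic}}}N^\circ(A_G,\beta_G).$$
\item Let $g\geqslant 2$ be arbitrary. If $\NS(A)=\ZZ\beta_0$ with $\beta_0^2=2n$ and $p\nmid n$, the number of distinct solutions of class $p\beta_0$ with $\delta(f)=1$ is
$$N_{g,1,p^2n}-(p+1)(p^{2g-2}-1)\big(N_{g,1,pn}-p^{2g-2}N_{g,1,n}\big).$$
\end{enumerate}
\end{coro}

\begin{proof}
In case (1), every curve in $A$ has genus at least $2$, so all solutions have smooth source. The birational ones are those for which $G(f)$ is cyclic. By Theorem \ref{theo-reduced}, $N^\circ(A_G,\beta_G)$ is the number of distinct solutions with $G(f)=G$.

In case (2), we have $K(\beta)\simeq(\ZZ/p)^2$. Let $f$ be a reducible solution. Its components have classes $k\beta_0$ with $k<p$, and $K(k\beta_0)=0$. So $G(f)=0$, and each component is immersed, with non-constant Gauss map, by Theorem \ref{theo-reduced} and Lemma \ref{lem-factor}. The components are in general position with respect to translations, hence they meet transversally. Thus $f$ is unramified, with normal bundle $\omega_C$. As $H^0(\omega_C(-\sum x_i))=0$, we have $m(f)=1$.

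It follows that the solutions with $G(f)=0$ are reduced, and that those with $|G(f)|=p$ have smooth source and multiplicity $p^{2g-2}$. For each of the $p+1$ subgroups of order $p$, Theorem \ref{theo-isogeny} gives $N_{g,1,pn}-p^{2g-2}N_{g,1,n}$ solutions. We subtract the excess multiplicities from $N^{(0)}(A,\beta)=N_{g,1,p^2n}$.
\end{proof}

\begin{thebibliography}{BOPY18}

\bibitem[AO01]{AO} D.~Abramovich and F.~Oort, \textit{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001), 89--100.

\bibitem[Blo22]{Blo22} T.~Blomme, \textit{Tropical curves in abelian surfaces III: pearl diagrams and multiple cover formulas}, arXiv:2205.07684.

\bibitem[Blo25]{Blo25} T.~Blomme, \textit{A short proof of the multiple cover formula for point insertions}, arXiv:2501.01274.

\bibitem[BC25]{BC} T.~Blomme and F.~Carocci, \textit{Multiple cover formulas for abelian surfaces via correlated invariants}, arXiv:2512.08357.

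\bibitem[BL99]{BL} J.~Bryan and N.~C.~Leung, \textit{Generating functions for the number of curves on abelian surfaces}, Duke Math. J. 99 (1999), 311--328.

\bibitem[BOPY18]{BOPY} J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin, \textit{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018), 398--463.

\bibitem[dJ96]{dJ} A.~J.~de Jong, \textit{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[Ill79]{Ill} L.~Illusie, \textit{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979), 501--661.

\bibitem[Kat81]{Katz} N.~Katz, \textit{Serre--Tate local moduli}, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[KM85]{KM} N.~Katz and B.~Mazur, \textit{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, 1985.

\bibitem[MB81]{MB} L.~Moret-Bailly, \textit{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque 86 (1981), 109--140.

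\bibitem[Muk81]{Muk} S.~Mukai, \textit{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Mum68]{Mum68} D.~Mumford, \textit{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1968), 195--204.

\bibitem[Mum70]{Mum70} D.~Mumford, \textit{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nis20]{Nis} T.~Nishinou, \textit{Realization of tropical curves in abelian surfaces}, preprint, 2020.

\bibitem[NO80]{NO} P.~Norman and F.~Oort, \textit{Moduli of abelian varieties}, Ann. of Math. 112 (1980), 413--439.

\bibitem[Obe22]{Obe} G.~Oberdieck, \textit{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma 10 (2022).

\bibitem[OP26]{OP} G.~Oberdieck and R.~Pandharipande, \textit{The multiple cover formula for K3 and abelian surfaces}, arXiv:2605.30008.

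\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \textit{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Shi74]{Shi} T.~Shioda, \textit{An example of unirational surfaces in characteristic $p$}, Math. Ann. 211 (1974), 233--236.

\bibitem[Tat52]{Tate} J.~Tate, \textit{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. 3 (1952), 400--406.

\bibitem[Tyo13]{Tyo} I.~Tyomkin, \textit{On Zariski's theorem in positive characteristic}, J. Eur. Math. Soc. 15 (2013), 1783--1803.

\end{thebibliography}

\end{document}
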